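# Eigenvector Inference Beyond All Orders for Low-Rank Random Matrices: Cloning, Gaussian Pivots, and the Impossibility of Exact Coverage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confidence intervals for an eigenvector entry of a low-rank random matrix rest on normal, Edgeworth or bootstrap approximations. For a random graph with $n$ vertices and degree scale $d$, the errors of these approximations are powers of $1/d$. We show that the degree imposes no such barrier. We construct a randomized pivot whose distribution is within $n^{-c\log d}$ of the standard normal for every low-rank random graph with $d\ge C$, and within $\exp(-n^c)$ when $d\ge n^{1/10}$. This guarantee requires no eigenvalue gap and no lower bound on the signal. It extends to unknown, heteroskedastic and discrete noise. When the signal is well conditioned and the signal-to-noise ratio diverges, however slowly, the resulting intervals agree to first order with the usual ones. Under polynomial signal strength, we obtain error $\exp(-n^c)$ for eigenvalues, linear functionals of eigenvectors and spectral projectors. Finally, we prove that no consistent interval has exact coverage: its error must be at least $\exp(-Cnd)$.

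## 1 Introduction

### 1.1 Background

Spectral methods describe each vertex of a network, or each row of a data matrix, by its entries in a few leading eigenvectors. Inference about these entries is usually studied in the model $A=P+E$, where $P$ has low rank and $E$ has independent centered entries. Under suitable conditions, an entry of a sample eigenvector is asymptotically normal [2, 3, 5, 11, 23]. In a graph of average degree $d$, however, that entry is determined mostly by the edges at one vertex. The normal approximation therefore has an error of order $d^{-1/2}$, however large the graph is.

Xie and Zhang [24] went one order further by means of an Edgeworth expansion and the bootstrap. For random graphs their error is $d^{-1}$ up to logarithms. This requires that $d$ grow like a power of $n$ and that Gaussian noise of size $\sqrt{(\log n)/d}$ be added to the statistic. Their residual bootstrap requires identically distributed noise. They leave open eigenvalues, general linear functionals and repeated eigenvalues.

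Behind their work lies a basic question: *how accurate can a confidence statement about an eigenvector be?* Each further Edgeworth term gains only a factor $d^{-1/2}$. When $d$ is logarithmic, no fixed number of terms gives an error that is polynomially small in $n$.

### 1.2 Overview

We show that accuracy beyond every power of $n$ is attainable at every diverging degree. Let $T^\sharp$ be the standardized first-order term of an eigenvector entry. We construct a pivot $T^*$ such that, for random graphs,
$$
\sup_x|\mathbb P(T^*\le x)-\Phi(x)|\le n^{-c\log d},\qquad T^*=T^\sharp+o_{\mathbb P}(1).
$$
The first bound equals $d^{-c\log n}$, the size of the remainder after about $\log n$ Edgeworth terms. In sparse graphs the difference $T^*-T^\sharp$ has the smallest possible order, $d^{-1/2}$, up to powers of $\log d$.

We estimate no cumulant beyond the variance. The construction has three parts.

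1. **Cloning.** The low rank of $P$ lets us extract from one matrix polynomially many independent estimates of the same factor of $P$, each with exponentially small bias.
2. **Debiasing.** The clones yield independent, almost exactly unbiased estimates of the eigenvector entry. Their average has the usual asymptotic variance.
3. **Gaussianization.** A scalar recursion turns any independent bounded centered variables into an exactly normal variable close to their standardized sum.

### 1.3 Related work

First-order entrywise theory is developed in [1, 2, 3, 5, 11, 23], and universality at bounded signal-to-noise ratio in [6]. The second-order bias is studied in [17, 18, 24]. To our knowledge, [24] has the smallest previous error bound for inference on eigenvector entries of random graphs. The iterated bootstrap [14] gains a fixed power of the sample size per iteration, and here the relevant sample size is $d$.

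Several of our tools have antecedents.

- Taylor expansions evaluated at independent estimates are used for bias reduction in [15, 25].
- Independent copies can be made by thinning Gaussian or Poisson data, but not Bernoulli data [9]. Asymmetry and splitting are used to reduce eigenvalue bias in [4, 7]. Our cloning step differs in using the low rank to make disjoint sets of entries estimate the same quantity.
- Read backwards, our scalar recursion is the hedging strategy behind the game-theoretic central limit theorem [20]. It is related to inference by betting [22] and to stochastic localization [10]. Conservative, asymptotically efficient intervals for a bounded mean go back to [19].
- The pilot estimator follows [13, 21].
- Analytic continuation of power functions is classical in the theory of similar tests [16].

### 1.4 Organization

Section 2 gives the model. Section 3 states the main theorem and constructs the pivot. Section 4 treats confidence intervals, general functionals and the lower bound. Section 5 discusses limitations. The Supplement contains all proofs.

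### 1.5 Notations

We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\langle\cdot,\cdot\rangle$ for its inner product, and $\sigma_{\min}$ for the least singular value. The $L^Q$ norm of a random matrix is that of its Frobenius norm. The matrix $\Pi_S$ is the coordinate projection onto $S$, and $[x]_\kappa$ is $x$ truncated to $[-\kappa,\kappa]$. The standard normal distribution function and density are $\Phi$ and $\phi$.

Constants $c,C>0$ depend only on the fixed constants in the assumptions. A quantity is *negligible* if it is $O(\exp(-n^c))$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability.

## 2 Model setup

We observe the off-diagonal entries of a symmetric $n\times n$ matrix $A=P+E$. The diagonal is never used, and we set $E_{jj}=0$. Write $P=U\Lambda U^{\mathsf T}$, with nonzero eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and orthonormal eigenvectors $u_1,u_2,\dots$. Fix a row $i$ and an index $k$.

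The statistician is given a fixed rank bound $r\ge k$, a constant $C_0\ge1$, and two scales $\rho\in(0,1]$ and $\Delta\in(0,n\rho]$. Put
$$
d=n\rho,\qquad s=\Delta^2/d,\qquad \sigma_0=\sqrt\rho/\Delta=(ns)^{-1/2}.
$$
Then $s\le d\le n$. A bar denotes division by $\Delta$, as in $\bar A=A/\Delta$.

**Assumption 1.** The variables $E_{jl}$, $j<l$, are independent and centered, with $|E_{jl}|\le1$ and $\sigma_{jl}^2:=\operatorname{var}E_{jl}\le\rho$. Moreover, $\operatorname{rank}P\le r$ and $\max_{j,l}|P_{jl}|\le\Delta/n$.

**Assumption 2.** The rank of $P$ is $r$, and $|\lambda_m|\ge\Delta/C_0$ for all $m$.

**Assumption 3.** We have $|\lambda_m-\lambda_k|\ge\Delta/C_0$ for $m\ne k$, and $\sum_j\sigma_{ij}^2u_{jk}^2\ge\rho/C_0$.

Assumption 1 consists of upper bounds only. Under Assumptions 1 and 2, $s$ is of the order of the squared signal-to-noise ratio. Also $\|u_m\|_\infty\le C_0/\sqrt n$, because $u_m=Pu_m/\lambda_m$.

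**Example (Random graph).** Let $A_{jl}\sim\mathrm{Bernoulli}(P_{jl})$ independently, with $\operatorname{rank}P\le r$ and $0\le P_{jl}\le\rho$. Assumption 1 holds with $\Delta=n\rho$, so $s=d$.

**Example (Matrix denoising).** Let the noise entries have bounded sub-exponential norm and variance at most one. Outside an event of probability $n^{-c\log n}$, they can be coupled to equal independent centered variables bounded by $\log^2n$. After dividing by this bound, Assumption 1 holds if $\max|P_{jl}|\le1/\log^2n$. Rectangular matrices with comparable dimensions reduce to symmetric ones by dilation.

## 3 A pivot accurate to all orders

### 3.1 Main result

The standard error and the standardized first-order term of the sample eigenvector entry are
$$
\tau=\frac1{|\lambda_k|}\Big(\sum_j\sigma_{ij}^2u_{jk}^2\Big)^{1/2},\qquad T^\sharp=\frac{e_i^{\mathsf T}Eu_k}{\lambda_k\tau}.
$$
An eigenvector is defined only up to sign, so our procedure also reports a vector $\tilde u$. We orient $u_k$ so that $u_k^{\mathsf T}\tilde u\ge0$ and put $\theta=u_{ik}$. If $\operatorname{rank}P<r$ or $\lambda_k$ is repeated, $\theta$ may be given any value.

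**Theorem 3.1.** *The randomized procedure of Section 3.3 returns $\tilde u$ and a continuous nonincreasing function $T^*:\mathbb R\to\mathbb R$ with the following properties.*

*(i) Under Assumption 1, if $n,s\ge C$, then*
$$
\sup_x|\mathbb P\{T^*(\theta)\le x\}-\Phi(x)|\le\delta_n:=n^{-c\log s}.
$$
*If $d\ge n^{1/10}$, one may take $\delta_n=\exp(-n^c)$.*

*(ii) Under Assumptions 1–3, if $s\to\infty$, then for every fixed $v_0$,*
$$
\sup_{|v|\le v_0}|T^*(\theta+v\tau)-(T^\sharp-v)|=O_{\mathbb P}(\varepsilon_n),\qquad \varepsilon_n=(\log s)^4\big(s^{-1/2}+n^{-1/25}\big).
$$

**Remark 1.** Part (i) covers graphs of large constant degree, signals below the detection threshold and arbitrarily small eigenvalue gaps. When the data do not certify enough signal, the procedure returns a normal variable independent of $A$. Part (ii) shows that it is informative under Assumptions 2 and 3, with no logarithmic condition on the degree.

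**Remark 2.** In an Erdős–Rényi graph with $\rho\le1/2$, $T^\sharp$ lives on a lattice of span of order $d^{-1/2}$. A nearly normal variable cannot be closer to it than this order. Thus $\varepsilon_n$ is optimal up to the factor $(\log d)^4$ when $d\le n^{2/25}$.

### 3.2 Proof architecture

Throughout, $C_2$ is a large constant depending only on $r$ and $C_0$.

**Gaussianization.** Let $\xi_1,\dots,\xi_R$ be given, and let $\kappa\ge R^{-1/2}$ be smaller than a suitable constant. Put $L=\log(1/\kappa)$ and $t_b=\kappa^2L^6+b/R$. Let $\hat\sigma_b^2$ be $R$ times the empirical variance of the *later* variables $\xi_{b+1},\dots,\xi_R$, projected onto $[1/C_2,C_2]$. Set $\hat\sigma_b=1$ for $b\ge R-1$.

Let $\chi(t)=t$ for $|t|\le L$, and $\chi(t)=\operatorname{sgn}(t)\phi(L)/\Phi(-L)$ otherwise. Define
$$
G_y(x)=\int_{-\infty}^x\{1+y\chi(t)\}\phi(t)\,dt=\Phi(x)-y\psi(x),\qquad\psi(x)=\int_x^\infty\chi(t)\phi(t)\,dt.
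$$
Then $|\chi|\le L+1$, $0<\psi\le1$, and $\psi=\phi$ on $[-L,L]$. Draw $\zeta_0\sim N(0,1)$ independently and set
$$
y_b=\frac{[\xi_b]_\kappa}{\hat\sigma_b\sqrt{t_b}},\qquad \zeta_b=G_{y_b}^{-1}\{\Phi(\zeta_{b-1})\},\qquad\mathcal Z(\xi)=\zeta_R.\tag{3.1}
$$
Since $|y_b|\le\sqrt{C_2}L^{-3}$, each $G_{y_b}$ is a strictly increasing distribution function.

**Proposition 3.2.** *The map $v\mapsto\mathcal Z(\xi-v/R)$, with every coordinate shifted, is continuous and nonincreasing. Suppose that the $\xi_b$ are independent.*

*(a) We have $\sup_x|\mathbb P\{\mathcal Z(\xi)\le x\}-\Phi(x)|\le\kappa^{-1}\sum_b|\mathbb E[\xi_b]_\kappa|$.*

*(b) Suppose that $\kappa\to0$, that $\mathbb P(\max_b|\xi_b|>\kappa/2)\to0$, and that for some $\sigma^2\in[1/C_2,C_2]$,*
$$
|\mathbb E\xi_b|\le C\kappa/R,\qquad|R\,\mathbb E\xi_b^2-\sigma^2|\le C\kappa,\qquad\mathbb E\xi_b^4\le C\kappa^2/R.
$$
*Then $\sup_{|v|\le v_0}|\mathcal Z(\xi-v/R)-(\sum_b\xi_b-v)/\sigma|=O_{\mathbb P}(\kappa L^3)$.*

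**Cloning.** Let $Q$ be an integer with $n^c\le Q\le n^{1/100}$. Put
$$
R=4Q^{10},\qquad\pi=Q^{-20},\qquad\pi_*=100Q^{-8}.
$$
Independently of the data, assign each vertex to a uniformly random class $V_a$, $a\in\mathbb Z_4$. Declare it *reserved* with probability $\pi_*$ and *ordinary* otherwise. Place each reserved vertex uniformly in one of $100Q^{12}$ *probes* of its class. Write $O_a$ for the ordinary vertices of $V_a$. For Theorem 3.1, vertex $i$ receives a class but is neither reserved nor ordinary.

The *pilot set* $S_a$ is $V_a\setminus\{i\}$ for Theorem 3.1, and the reserved part of $V_a$ for Theorem 4.2 below. Put $\varpi=1$ and $\varpi=\pi_*$ in these two cases. Let $\tilde P_a$ minimize $\sum_{j\ne l\in S_a}(A_{jl}-M_{jl})^2$ over symmetric matrices $M$ with $\|M\|_{\gamma_2}\le rC_0^2\Delta/n$. Here $\|M\|_{\gamma_2}$ is the infimum of $\max_j\|x_j\|\max_l\|y_l\|$ over factorizations $M_{jl}=\langle x_j,y_l\rangle$.

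Let $H_a$ hold $r$ leading orthonormal eigenvectors of $\tilde P_a$, ordered by absolute eigenvalue. Define the rows of $\tilde U$ on $S_a$ to be those of $\sqrt{n/|S_a|}\,\tilde P_aH_a/\Delta$, and all other rows to be zero. Every row has norm at most $C_1/\sqrt n$, where $C_1=rC_0^2$.

For a probe $h$, put $W_h=\pi^{-1}\Pi_h\tilde U$. Fix a reference probe $h_0\subset V_0$. We will clone the $n\times r$ matrix
$$
X=\bar PW_0,\qquad W_0:=W_{h_0}.
$$
For each $a$, fix a class $a^*\notin\{0,a,a+1\}$. A *clone* owns, for each $a$, a probe $h\subset V_{a+1}$ and probes $g_0,\dots,g_Q\subset V_{a^*}$. No probe is assigned twice, and $h_0$ is not assigned. There are enough probes for $2RQ+2$ clones. The rows of the clone $\hat X$ on $V_a$ are defined by
$$
\begin{gathered}
\hat D=W_{g_0}^{\mathsf T}\bar AW_h,\qquad K_0=0,\\
K_q=K_{q-1}+\hat D^{-1}W_{g_q}^{\mathsf T}\bar A(W_0-W_hK_{q-1}),\\
\Pi_{V_a}\hat X=\Pi_{V_a}\bar AW_hK_Q.
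\end{gathered}\tag{3.2}
$$
This iteration solves $\bar PW_hK=X$, using a fresh probe at each step.

*Check 1* requires that $\sigma_{\min}(\hat D)\ge1/C_2$ for every $\hat D$. Let $\mathcal F_0$ be generated by all labels, the pilot entries and the entries defining the matrices $\hat D$.

**Proposition 3.3.** *Under Assumption 1 with $n,s\ge C$, the following holds on an $\mathcal F_0$-event of overwhelming probability. If Check 1 passes, then conditionally on $\mathcal F_0$ the clones are independent and, for every $G\in\mathbb R^{n\times r}$,*
$$
\|\mathbb E\hat X-X\|\le Ce^{-Q},\qquad\|\langle G,\hat X-X\rangle\|_{L^Q}\le CQ^{21}\sigma_0\|G\|.\tag{3.3}
$$
*If also Assumption 2 holds and $s\varpi\ge C$, then w.o.p. Check 1 passes, $\sigma_{\min}(U^{\mathsf T}\Pi_{S_a}\tilde U)\ge c\varpi$ for every $a$, and $\sigma_{\min}(U^{\mathsf T}W_0)\ge c$.*

**Debiasing.** Given a function $F$, a base point $x_0$ and estimates $\hat x_1,\dots,\hat x_Q$ of $x$, we estimate $F(x)$ by
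$$
\hat F=\sum_{q=0}^Q\frac1{q!}D^qF(x_0)[\hat x_1-x_0,\dots,\hat x_q-x_0].\tag{3.4}
$$

### 3.3 Construction of the pivot

Take $Q=\lfloor n^{1/100}\rfloor$ and $\kappa=s^{-1/2}\log s+Q^{-4}$.

*Step 1: batches.* For $j\in O_a$, let the row $\check U_j$ be the projection of $\sum_{l\in O_{a+1}}\bar A_{jl}\tilde U_l$ onto the centered ball of radius $C_1/\sqrt n$. Split each $O_a$ uniformly at random into $R/4$ batches. This gives $B_1,\dots,B_R$. Put $W^{(b)}=R\,\Pi_{B_b}\check U$.

*Step 2: a finite-dimensional parameter.* Put
$$
\mu_b=(W_0^{\mathsf T}X,\;X^{\mathsf T}X,\;X^{\mathsf T}W^{(b)}).
$$
Two clones give the estimate $(W_0^{\mathsf T}\hat X,\hat X^{\mathsf T}\hat X',\hat X^{\mathsf T}W^{(b)})$, whose first two components we symmetrize. Use one common pair of clones to form base estimates $\hat\mu_{b,0}$ for all $b$.

Let $\mathcal K$ be the compact set of real triples $(M_1,M_2,M_3)$ with the following properties. The matrices $M_1,M_2$ are symmetric and $M_2$ is positive definite. All singular values of the three matrices lie in $[1/C_2,C_2]$. The $k$th largest eigenvalue $\ell$ of $M_1^{-1}M_2$ is at distance at least $1/C_2$ from the other eigenvalues.

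*Check 2* requires that $\hat\mu_{b,0}\in\mathcal K$ for all $b$. If either check fails, return $\tilde u=0$ and $T^*\equiv\zeta_0$.

*Step 3: weights.* Near a point of $\mathcal K$, define $z$ and $F$ by
$$
M_2z=\ell M_1z,\qquad z^{\mathsf T}M_2z=1,\qquad F=M_3^{-1}M_1z.
$$
Choose the sign of $z$ at the base point, in the same way for all $b$. Report $\tilde u=\ell W_0z$, evaluated there. For each $b$, form $Q$ further estimates of $\mu_b$ from unused pairs of clones. Let $\hat\gamma_b$ be the estimate (3.4) of $\gamma_b=F(\mu_b)$.

*Step 4: the pivot.* Set
$$
Y_b=e_i^{\mathsf T}\bar AW^{(b)}\hat\gamma_b,\qquad T^*(\vartheta)=\mathcal Z\Big(\Big(\frac{Y_b-\vartheta}{R\sigma_0}\Big)_{b\le R}\Big).\tag{3.5}
$$
The construction rests on the exact identity $\bar PW^{(b)}\gamma_b=u_k$, which makes every $Y_b$ almost unbiased for $\theta$.

## 4 Applications

### 4.1 Confidence intervals

Let $z_\alpha=\Phi^{-1}(1-\alpha/2)$ and $\mathcal I_\alpha=\{\vartheta:|T^*(\vartheta)|\le z_\alpha\}$. The following is immediate from Theorem 3.1 and the monotonicity of $T^*$.

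**Corollary 4.1.** *The sets $\mathcal I_\alpha$ are nested intervals. Under the conditions of Theorem 3.1(i),*
$$
\sup_{0<\alpha<1}|\mathbb P(\theta\in\mathcal I_\alpha)-(1-\alpha)|\le2\delta_n.
$$
*Under those of Theorem 3.1(ii), for fixed $\alpha$, the endpoints are $\theta+\tau\{T^\sharp\pm z_\alpha+O_{\mathbb P}(\varepsilon_n)\}$.*

Thus the intervals have the same first-order center and length as those of [24]. One-sided intervals are equally accurate. The coverage guarantee also remains meaningful at the level $\alpha/n$ needed to treat all vertices by a Bonferroni correction.

### 4.2 Eigenvalues, linear functionals and eigenspaces

Let $f$ be a function of a symmetric matrix that is real on real matrices. Assume that it is holomorphic and bounded by $C_0$ on the complex Frobenius ball of radius $1/C_0$ about $\bar P$. Let $\Psi$ be the orthogonal projection of $\nabla f(\bar P)$ onto the tangent space $\mathcal T=\{UN^{\mathsf T}+NU^{\mathsf T}:N\in\mathbb R^{n\times r}\}$. Put $\tau_f^2=\operatorname{var}\langle\Psi,\bar E\rangle$.

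**Theorem 4.2.** *Suppose that Assumptions 1 and 2 hold and that $s\ge n^\beta$ for a fixed $\beta>0$. There is a randomized procedure returning a continuous nonincreasing function $T^*$ such that, for $\theta=f(\bar P)$ and large $n$,*
$$
\sup_x|\mathbb P\{T^*(\theta)\le x\}-\Phi(x)|\le\exp(-n^c).
$$
*If $\tau_f^2\ge\sigma_0^2/C_0$, then uniformly for $|v|\le v_0$,*
$$
T^*(\theta+v\tau_f)=\langle\Psi,\bar E\rangle/\tau_f-v+O_{\mathbb P}(n^{-c}).
$$

By the Riesz formula for spectral projectors, and after enlarging $C_0$, the theorem applies to the following targets:

- a separated eigenvalue $\lambda_k/\Delta$;
- $a^{\mathsf T}u_k$ for such an eigenvalue and any unit vector $a$, with the sign of $u_k$ fixed at the procedure's base point;
- $a^{\mathsf T}\mathcal S\,b$ for unit vectors $a,b$, where $\mathcal S$ projects onto a separated group of eigenvalues, which may coincide.

These are inferential versions of questions raised in [24, Section 6].

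### 4.3 Exact coverage is impossible

**Theorem 4.3.** *Let $r=3$, $k=2$, $C_0\ge40$, $d\ge1$ and $\alpha\le1/4$, and let $n$ be divisible by $4$. Let $\mathcal I$ be any randomized confidence set for $u_{i2}$, under any sign convention. Suppose that for every random graph satisfying Assumptions 1–3 with $\Delta=n\rho$,*
$$
|\mathbb P(u_{i2}\in\mathcal I)-(1-\alpha)|\le\delta,\qquad\mathbb P(\operatorname{diam}\mathcal I\ge n^{-1/2})\le1/8.
$$
*Then $\delta\ge\exp(-Cnd)$ for an absolute constant $C$.*

For $d\ge n^{1/10}$, the best coverage error of a consistent interval in this model is therefore $\exp(-n^{\Theta(1)})$.

## 5 Discussion

Our results concern what is attainable asymptotically. The constants are not suited to practical sample sizes, and we have not optimized the exponents. The procedure needs a rank bound and the scales $\rho,\Delta$. Like the smoothed bootstrap of [24], it uses auxiliary randomness.

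Three questions remain. We have not determined the exact exponent of the optimal coverage error. In dense matrices, our bound on $T^*-T^\sharp$ is a small power of $n$ rather than $n^{-1/2}$. Finally, for functionals with a degenerate gradient, such as $a^{\mathsf T}u_k$ with $a=u_k$, Theorem 4.2 controls coverage but not length.

---

# Supplement

## A Auxiliary results

Let $Z$ be a sum of independent centered variables bounded by $b$, with total variance at most $v$. The inequalities of Bernstein and Bennett give, for $Q\ge2$ and $t>0$,
$$
\|Z\|_{L^Q}\le C(\sqrt{Qv}+Qb),\qquad\mathbb P(|Z|>t)\le2\exp\Big\{-\frac t{2b}\log\Big(1+\frac{bt}v\Big)\Big\}.\tag{A.1}
$$
We often use $\mathbb P(|Z|>e\|Z\|_{L^Q})\le e^{-Q}$, followed by a union bound. Grothendieck's inequality, in the form used in [13, 21], states that
$$
|\langle E,M\rangle|\le2\|M\|_{\gamma_2}\max_{x,y\in\{\pm1\}^m}x^{\mathsf T}Ey
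$$
for $m\times m$ matrices.

**Lemma A.1.** *Let $F$ be holomorphic and bounded by $B$ on the complex ball of radius $\varrho$ about $x_0$. Let $\hat x_1,\dots,\hat x_Q$ be independent. Suppose that $\|x-x_0\|$ and all $\|\hat x_q-x_0\|_{L^Q}$ are at most $\eta\le\varrho/20$. Suppose also that $\|\langle g,\hat x_q-x\rangle\|_{L^Q}\le\nu\|g\|$ for all $g$. Then (3.4) satisfies*
$$
|\mathbb E\hat F-F(x)|\le CB\Big(e^{-Q}+\max_q\|\mathbb E\hat x_q-x\|/\varrho\Big),
$$
$$
\|\hat F-F(x)\|_{L^Q}\le C\nu\big(\|DF(x_0)\|+B\eta/\varrho^2\big)+CBe^{-Q}.
$$

*Proof.* By Cauchy's estimate and polarization, the multilinear form $D^qF(x_0)/q!$ has norm at most $B(e/\varrho)^q$. The Taylor polynomial of degree $Q$, evaluated at $x$, is within $CBe^{-Q}$ of $F(x)$.

In its $q$th term, replace the arguments $x-x_0$ by $\hat x_j-x_0$, one at a time. By independence, each replacement changes the mean by at most the norm of the form times $\eta^{q-1}\|\mathbb E\hat x_j-x\|$. Conditioning on the other arguments shows that the $L^Q$ norm of the change is at most the norm of the form times $\eta^{q-1}\nu$. Sum over replacements and over $q$. For the second bound, use the norm $\|DF(x_0)\|$ when $q=1$. ∎

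## B Proof of Proposition 3.2

The map $H_y(x)=G_y^{-1}\{\Phi(x)\}$ is continuous and increasing in both $x$ and $y$, since $\psi>0$. A common shift of the $\xi_b$ leaves every $\hat\sigma_b$ unchanged. This proves continuity and monotonicity.

**Part (a).** We show by induction that, given $\xi_{b+1},\dots,\xi_R$, the distribution function of $\zeta_b$ is within
$$
\delta_b=\kappa^{-1}\sum_{b'\le b}|\mathbb E[\xi_{b'}]_\kappa|
$$
of $\Phi$. This holds for $b=0$.

Given $\xi_b,\dots,\xi_R$, the number $y_b$ is fixed. The event $\{\zeta_b\le x\}=\{\Phi(\zeta_{b-1})\le G_{y_b}(x)\}$ therefore has conditional probability within $\delta_{b-1}$ of $\Phi(x)-y_b\psi(x)$. Now integrate over $\xi_b$. The factor $1/(\hat\sigma_b\sqrt{t_b})$ does not involve $\xi_b$ and is at most $1/\kappa$. This completes the induction.

**Part (b).** With probability tending to one, no truncation occurs for any $|v|\le v_0$, because $1/R\le\kappa^2$.

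*A linear recursion.* While $|H_y|\le L$, differentiating $\Phi(H_y)-y\phi(H_y)=\Phi(x)$ gives $\partial_yH_y=1/(1+yH_y)$. Thus, for $|x|\le L-1$ and $|y|\le CL^{-3}$,
$$
H_y(x)=e^{-y^2/2}x+y+O(L^2|y|^3).
$$
Define
$$
\Gamma_b=\exp\Big(-\frac12\sum_{b'>b}\frac{\xi_{b'}^2}{\hat\sigma_{b'}^2t_{b'}}\Big),\qquad\omega_b=\log\frac{\Gamma_b}{\sqrt{t_b}},\qquad c_b=\frac{e^{\omega_b}}{\hat\sigma_b}.
$$
These depend only on $\xi_{b+1},\dots,\xi_R$. If $|\zeta_{b-1}|\le L-1$, the recursion for the shifted variables becomes
$$
\Gamma_b\zeta_b=\Gamma_{b-1}\zeta_{b-1}+c_b(\xi_b-v/R)+e^{\omega_b}e_b,\tag{B.1}
$$
where
$$
|e_b|\le\bar e_b:=C\Big\{\frac{L^2(|\xi_b|^3+R^{-3})}{t_b}+\frac{L(|\xi_b|+R^{-1})}{R\sqrt{t_b}}\Big\}.
$$
We have $\mathbb E|\xi_b|^3\le C\kappa/R$ by Cauchy–Schwarz, and $\sum_b1/(Rt_b)\le CL$. Hence $\mathbb E\sum_b\bar e_b\le C\kappa L^3$.

*The coefficients.* The moment assumptions and the projection in the definition of $\hat\sigma_b$ give
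$$
\mathbb E(\hat\sigma_b^2-\sigma^2)^2\le C\min\{1,\kappa^2R/(R-b+1)\}.\tag{B.2}
$$
Comparing $\sum_{b'>b}1/(Rt_{b'})$ with an integral yields
$$
-2\omega_b=\sum_{b'>b}\frac{\xi_{b'}^2-\mathbb E\xi_{b'}^2}{\hat\sigma_{b'}^2t_{b'}}+\sum_{b'>b}\frac1{Rt_{b'}}\Big(\frac{R\,\mathbb E\xi_{b'}^2}{\hat\sigma_{b'}^2}-1\Big)+O\Big(\kappa^2L^6+\frac1{Rt_b}\Big).
$$
The first sum is a martingale in reversed time, with variance at most $C\kappa^2/t_b$. By (B.2), the sum of the absolute values of all terms of the second has $L^2$ norm at most $C\kappa L$. Therefore $\mathbb E\omega_b^2\le C\kappa^2(L^2+1/t_b)$. Doob's inequality also gives $\max_b|\omega_b|=o_{\mathbb P}(1)$.

We may thus replace $c_b$ by the bounded variable $\tilde c_b=e^{[\omega_b]_1}/\hat\sigma_b$. The preceding bounds give
$$
R^{-1}\sum_b\mathbb E(\tilde c_b-1/\sigma)^2\le C\kappa^2L^2.
$$
Apply Doob's inequality in reversed time to $(\tilde c_b-1/\sigma)(\xi_b-\mathbb E\xi_b)$. Together with the bounds on $\mathbb E\xi_b$ and $v$, it shows that all partial sums of $(c_b-1/\sigma)(\xi_b-v/R)$ are $O_{\mathbb P}(\kappa L)$, uniformly in $b$ and $v$.

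*Closing the argument.* Sum (B.1), and note that $\Gamma_0\zeta_0=O_{\mathbb P}(\kappa L^3)$. As long as $|\zeta_0|,\dots,|\zeta_{b-1}|\le L-1$, we obtain
$$
\Big|\Gamma_b\zeta_b-\sigma^{-1}\sum_{b'\le b}(\xi_{b'}-v/R)\Big|\le\mathcal E,\tag{B.3}
$$
where $\mathcal E=O_{\mathbb P}(\kappa L^3)$ does not depend on $b$ or $v$.

The maximal inequality on the $O(L)$ dyadic ranges of $t_b$ gives
$$
\max_bt_b^{-1/2}\Big|\sum_{b'\le b}\xi_{b'}\Big|=O_{\mathbb P}(\sqrt L).
$$
Since $\sqrt{t_b}\ge\kappa L^3$, (B.3) bounds $|\zeta_b|$ by a single variable of order $O_{\mathbb P}(\sqrt L)$. With probability tending to one this is below $L-1$. Induction then extends (B.3) to $b=R$, where $\Gamma_R=1$. ∎

## C Proof of Proposition 3.3

**No entry is read twice.** The clones read blocks of three types: $V_a\times h$, $g_q\times h$ and $g_q\times h_0$. All of these join different classes, so none contains a pilot entry.

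Two blocks of the first type cannot overlap, since each endpoint of a common entry would lie in the class just below the other. An entry of the second type has exactly one endpoint in a probe of type $h$. Its other endpoint has class $a^*\ne a$, so it is not of the first type. An entry of the third type has no endpoint in a probe of type $h$. Finally, distinct blocks of the last two types join distinct pairs of probes.

Consequently, given $\mathcal F_0$, the clones are independent. So are the successive blocks used in (3.2).

**Basic bounds.** W.o.p. every probe has at most $n\pi$ vertices. The entries of each $W_h$ are then $O(1/(\pi\sqrt n))$, their absolute sum is $O(\sqrt n)$, and $\|W_h\|\le C\pi^{-1/2}$. The entries of $\bar PW_h$ are $O(n^{-1/2})$.

Given $S_a$ and $\tilde U$, the vertices of $S_a$ belong to a given probe $h\subset V_a$ independently, with probability $\pi/\varpi$. Applying (A.1) entrywise gives, w.o.p.,
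$$
\|\bar P(W_h-\varpi^{-1}\Pi_{S_a}\tilde U)\|\le CQ/\sqrt{n\pi}.\tag{C.1}
$$
Put $\epsilon_0=Q\sigma_0/\pi=Q^{21}\sigma_0=o(1)$. Since $\rho\ge1/n$, (A.1) also gives, for the blocks that the clone reads,
$$
\|W_g^{\mathsf T}\bar EW_h\|_{L^Q}+\|W_g^{\mathsf T}\bar EW_0\|_{L^Q}\le C\epsilon_0,\qquad\|G^{\mathsf T}\Pi_{V_a}\bar EW_h\|_{L^Q}\le C\epsilon_0\|G\|.\tag{C.2}
$$

**The iteration.** Let $D_q=W_{g_q}^{\mathsf T}\bar PW_h$. The probes $g_q$ lie in one class. Hence (C.1) and (C.2) give $\max_q\|D_q-\hat D\|=o(1)$ on an $\mathcal F_0$-event of overwhelming probability.

If Check 1 passes, then $\|I-\hat D^{-1}D_q\|=o(1)$ and $D_0$ is invertible. Thus $\bar PW_h$ has rank $r$, so its columns span the range of $P$. There is therefore a matrix $K$ with $\bar PW_hK=X$. It is bounded, because $K=D_0^{-1}W_{g_0}^{\mathsf T}X$. By (3.2),
$$
K_q-K=(I-\hat D^{-1}D_q)(K_{q-1}-K)+\hat D^{-1}W_{g_q}^{\mathsf T}\bar E(W_0-W_hK_{q-1}).
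$$
The last term is centered given $K_{q-1}$. Iterating gives $\|\mathbb EK_Q-K\|\le Ce^{-Q}$. By (C.2) and independence,
$$
\|K_q-K\|_{L^Q}\le e^{-1}\|K_{q-1}-K\|_{L^Q}+C\epsilon_0,
$$
so $\|K_Q-K\|_{L^Q}\le C\epsilon_0$. Finally,
$$
\Pi_{V_a}(\hat X-X)=\Pi_{V_a}\bar PW_h(K_Q-K)+\Pi_{V_a}\bar EW_hK_Q.
$$
The two random factors in the last term are independent. This and (C.2) prove (3.3).

**The pilot.** Suppose that Assumption 2 holds. Put $m=|S_a|$, and let $P_a$ be the restriction of $P$ to $S_a\times S_a$. W.o.p. $m\asymp n\varpi$ and $U^{\mathsf T}\Pi_{S_a}U\asymp\varpi I$. The $r$ nonzero singular values of $P_a$ are then at least $c\Delta\varpi$.

The matrix $P_a$ is feasible for the pilot problem, since $\|u_m\|_\infty\le C_0/\sqrt n$ for every eigenvector. We have $m\rho\ge1$. Bernstein's inequality and a union bound over sign vectors give $\max x^{\mathsf T}Ey\le Cm\sqrt{m\rho}$ w.o.p.

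By optimality, the squared off-diagonal error of $\tilde P_a$ is at most $2\langle E,\tilde P_a-P_a\rangle$. Its diagonal entries are $O(\Delta/n)$. Grothendieck's inequality therefore gives
$$
\|\tilde P_a-P_a\|^2\le C(\Delta\varpi)^2\{(s\varpi)^{-1/2}+m^{-1}\}.
$$
If $s\varpi$ is large, then $\sigma_{\min}(\tilde P_aH_a)\ge c\Delta\varpi$. Moreover, $\tilde P_aH_a$ is within a small multiple of $\Delta\varpi$ of $P_aH_a$, whose columns lie in the range of $\Pi_{S_a}U$. It follows that $\sigma_{\min}(U^{\mathsf T}\Pi_{S_a}\tilde U)\ge c\varpi$.

By (C.1), $\sigma_{\min}(U^{\mathsf T}W_h)\ge c$ for every probe. Hence $\sigma_{\min}(D_0)\ge c$. These constants do not depend on $C_2$, so Check 1 passes w.o.p. when $C_2$ is large. ∎

## D Proof of Theorem 3.1

Step 1 reads only entries joining ordinary vertices of different classes. The vectors $e_i^{\mathsf T}\bar AW^{(b)}$ read disjoint sets of entries joining $i$ to ordinary vertices. None of these entries is read by the pilot or the clones.

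Let $\mathcal F$ be generated by $\mathcal F_0$, the entries of Step 1 and the two base clones. Both checks and $\theta$ are $\mathcal F$-measurable. If a check fails, $T^*(\theta)=\zeta_0$ is exactly normal given $\mathcal F$. Otherwise the $Y_b$ are independent given $\mathcal F$. We discard $\mathcal F$-events of negligible probability without further comment.

### D.1 Unbiasedness

W.o.p. $|B_b|\le2n/R$. Thus $\|W^{(b)}\|\le C\sqrt R$, and the entries of $W^{(b)}$ have absolute sum $O(\sqrt n)$.

Summing (3.3) over coordinates by Minkowski's inequality gives
$$
\|\hat X-X\|_{L^Q}\le CQ^{21}s^{-1/2}.\tag{D.1}
$$
Apply (3.3) to the linear statistics. Apply it also to $\hat X^{\mathsf T}\hat X'$, conditionally on one factor. Every estimate $\hat\mu$ of $\mu_b$ then has negligible bias and satisfies
$$
\|\hat\mu-\mu_b\|_{L^Q}\le CQ^{42}\sigma_0\le C\epsilon,\qquad\epsilon:=Q^{-8}s^{-1/2}.
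$$
In particular, $\|\hat\mu_{b,0}-\mu_b\|\le C\epsilon$ for all $b$, w.o.p.

Suppose that both checks pass. The eigenvalue $\ell$ is simple at the base point. By the implicit function theorem and compactness of $\mathcal K$, the functions $\ell,z,F$ are holomorphic and bounded on a ball of constant radius about $\hat\mu_{b,0}$. At $\mu_b$, the branch $\ell$ is still the $k$th largest eigenvalue. Lemma A.1, applied to each coordinate, shows that given $\mathcal F$,
$$
\mathbb E\hat\gamma_b-\gamma_b\text{ is negligible},\qquad\|\hat\gamma_b-\gamma_b\|_{L^Q}\le C\epsilon.\tag{D.2}
$$

The first component $W_0^{\mathsf T}\bar PW_0$ of $\mu_b$ is invertible. Hence $P$ has rank $r$ and $Z=U^{\mathsf T}W_0$ is invertible. We have
$$
\mu_b=(Z^{\mathsf T}\bar\Lambda Z,\;Z^{\mathsf T}\bar\Lambda^2Z,\;Z^{\mathsf T}\bar\Lambda U^{\mathsf T}W^{(b)}).\tag{D.3}
$$
At this point $M_1^{-1}M_2=Z^{-1}\bar\Lambda Z$. Therefore $z=\pm Z^{-1}e_k/\bar\lambda_k$ and $Xz=\pm u_k$. Moreover,
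$$
(Xz)^{\mathsf T}\tilde u=\ell z^{\mathsf T}M_1z+o(1)=1+o(1),
$$
so the sign is $+$ under our orientation. The equation $M_3\gamma_b=M_1z$ now gives
$$
U^{\mathsf T}W^{(b)}\gamma_b=e_k/\bar\lambda_k,\qquad\bar PW^{(b)}\gamma_b=u_k.\tag{D.4}
$$
Put $\xi_b=(Y_b-\theta)/(R\sigma_0)$. By (D.4),
$$
\xi_b=N_b\hat\gamma_b+\beta_b(\hat\gamma_b-\gamma_b),\qquad N_b=\rho^{-1/2}\sum_{j\in B_b}E_{ij}\check U_j,\tag{D.5}
$$
where $\beta_b=e_i^{\mathsf T}\bar PW^{(b)}/(R\sigma_0)$ has norm at most $C\sqrt s/R$. Given $\mathcal F$, the vector $N_b$ is centered and independent of $\hat\gamma_b$. Hence $\mathbb E\xi_b$ is negligible.

### D.2 Proof of part (i)

The summands of $N_b$ are bounded by $C/\sqrt d$ and have total variance at most $C/R$. By (D.2), w.o.p. $\hat\gamma_b$ is bounded and the last term in (D.5) is $o(\kappa)$. Bennett's inequality gives
$$
\mathbb P(|\xi_b|>\kappa/2\mid\mathcal F)\le C\exp\{-c\kappa\sqrt d\log(1+c\kappa R/\sqrt d)\}+Ce^{-Q}.\tag{D.6}
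$$
There are two cases.

- If $d<Q^{10}$, then $\kappa R/\sqrt d\ge Q$ and $\kappa\sqrt d\ge\log s$. The exponent has size at least $c\log s\log n$.
- If $d\ge Q^{10}$, it has size at least $c\min(\kappa\sqrt d,\kappa^2R)\ge cQ$.

Since $\mathbb E\xi_b^2\le C$, Cauchy–Schwarz bounds $|\mathbb E[\xi_b]_\kappa|$ by a negligible term plus $C$ times the square root of (D.6). Apply Proposition 3.2(a) conditionally on $\mathcal F$. The factor $R/\kappa$ is at most a power of $n$ and is absorbed when $s\ge C$. Averaging over $\mathcal F$ proves part (i).

### D.3 Proof of part (ii)

Let $G_a=\bar\Lambda U^{\mathsf T}\Pi_{O_{a+1}}\tilde U$. By Proposition 3.3, $\sigma_{\min}(G_a)\ge c$, because deleting the reserved vertices changes this matrix by $O(\pi_*)$.

For $j\in O_a$, the row $\check U_j$ before projection has conditional mean $U_jG_a$. This mean lies in the ball onto which we project. Hence $\mathbb E\|\check U_j-U_jG_a\|^2\le C/(ns)$. These squared errors are conditionally independent within a class and bounded by $C/n$. Also, each $j\ne i$ lies in $B_b$ independently with probability $(1-\pi_*)/R$.

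Put $\sigma=\tau/\sigma_0$, so that $\sigma^2\in[1/C_0,C_0^2]$. Bernstein's inequality gives, w.o.p. for every batch $B_b\subset O_a$,
$$
\|\Pi_{B_b}(\check U-UG_a)\|\le\frac{C\kappa}{\sqrt R},\qquad R\,U^{\mathsf T}\Pi_{B_b}U=I+O(\kappa),\qquad R\sum_{j\in B_b}\frac{\sigma_{ij}^2u_{jk}^2}{\rho\bar\lambda_k^2}=\sigma^2+O(\kappa).
$$
It follows that $U^{\mathsf T}W^{(b)}=G_a+O(\kappa)$. By (D.3) and Assumption 3, a neighborhood of $\mu_b$ of constant radius lies in $\mathcal K$ when $C_2$ is large. Thus both checks pass w.o.p.

Equation (D.4) now gives $G_a\gamma_b=e_k/\bar\lambda_k+O(\kappa)$. Hence
$$
\|\Pi_{B_b}(\check U\gamma_b-u_k/\bar\lambda_k)\|\le C\kappa/\sqrt R.
$$
Put $\xi_b^\circ=\sum_{j\in B_b}E_{ij}u_{jk}/(\sqrt\rho\,\bar\lambda_k)$. By (D.2) and (D.5), $\|\xi_b-\xi_b^\circ\|_{L^2}\le C\kappa/\sqrt R$. Consequently,
$$
R\,\mathbb E\xi_b^2=\sigma^2+O(\kappa),\qquad\mathbb E\xi_b^4\le C\{R^{-2}+(Rd)^{-1}\}\le C\kappa^2/R,
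$$
where the fourth-moment bound follows directly from (D.5). Together with (D.6), these verify the hypotheses of Proposition 3.2(b).

The differences $\xi_b-\xi_b^\circ$ are conditionally independent with negligible means, so their sum is $O_{\mathbb P}(\kappa)$. The reserved vertices contribute variance $O(\pi_*)=O(\kappa^2)$ to $T^\sharp$. Thus $\sum_b\xi_b/\sigma=T^\sharp+O_{\mathbb P}(\kappa)$. Proposition 3.2(b) and the bound $\kappa L^3\le C\varepsilon_n$ finish the proof. ∎

## E Proof of Theorem 4.2

Take $Q=\lfloor s^{1/200}\rfloor$ and $\kappa=Q^{-4}$, and use the reserved vertices as pilot sets. Proposition 3.3 applies. On the negligible event where the construction below is undefined, return $T^*\equiv\zeta_0$.

**Base point.** Define
$$
\mathcal P(X')=X'\{(W_0^{\mathsf T}X'+X'^{\mathsf T}W_0)/2\}^{-1}X'^{\mathsf T}.
$$
Then $\mathcal P(X)=\bar P$. On the complex ball of radius $cQ^{-10}$ about $X$, this map is holomorphic and $CQ^{10}$-Lipschitz. Its derivative at $X$ takes values in $\mathcal T$.

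Let $\hat X_0$ be a base clone and put $\hat P=\mathcal P(\hat X_0)$. By (D.1), w.o.p. $\|\hat X_0-X\|\le CQ^{-79}$, and hence $\|\hat P-\bar P\|\le CQ^{-69}$.

The entries of $\Psi$ are bounded by $C/\sqrt n$, by the bound on the rows of $U$. Let $\hat\Psi$ be the projection of $\nabla f(\hat P)$ onto the tangent space at $\hat P$, with its entries truncated at this level. Cauchy's estimate and the Davis–Kahan theorem [8] give $\|\hat\Psi-\Psi\|\le CQ^{-69}$.

**Batches.** Give each pair $j\ne l$ a symmetric weight $w_{jl}$ as follows:

- $(1-2\pi_*)/(1-\pi_*)^2$ if both vertices are ordinary;
- $4/(1-\pi_*)$ if exactly one is reserved and their classes differ by $2$;
- $0$ otherwise.

No pair of positive weight is read by the pilot or the clones. Given the label of $j$, the mean of $w_{jl}$ is exactly one.

Assign each pair independently to a uniform batch in $\{1,\dots,R\}$. Let $\Psi_b$ have entries $Rw_{jl}\hat\Psi_{jl}$ on batch $b$ and zero elsewhere. Define $\Psi_b^\circ$ in the same way from $\Psi$.

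Given the label of $j$, the $j$th row of $(\Psi_b^\circ-\Psi)U$ is a sum of independent centered terms bounded by $CR|\Psi_{jl}|/\sqrt n$, plus the diagonal term $-\Psi_{jj}U_j$. Hoeffding's inequality gives $\|(\Psi_b^\circ-\Psi)U\|\le CR\sqrt{Q/n}$ w.o.p. Since $n\ge Q^{200}$,
$$
\|\operatorname{Proj}_{\mathcal T}(\Psi_b-\Psi)\|\le CQ^{-59}.\tag{E.1}
$$

**Debiasing.** Put
$$
F_b(X')=f\{\mathcal P(X')\}-\langle\Psi_b,\mathcal P(X')\rangle.
$$
This function is holomorphic and bounded by $CR$ on a ball of radius $cQ^{-10}$ about $\hat X_0$. By (E.1), $\|DF_b(X)\|\le CQ^{-49}$. Cauchy's estimate gives the same bound at $\hat X_0$.

Form $\hat F_b$ by (3.4) from $Q$ unused clones, and set
$$
Y_b=\hat F_b+\langle\Psi_b,\bar A\rangle.
$$
Define $T^*$ from these $Y_b$ as in (3.5). Condition on $\mathcal F_0$ and the base clone. The $Y_b$ are then independent.

Apply Lemma A.1 with $\eta=CQ^{-79}$ and $\nu=CQ^{21}\sigma_0$. It shows that $\hat F_b$ has negligible bias and that $\|\hat F_b-F_b(X)\|_{L^Q}\le CQ^{-28}\sigma_0$. Since $F_b(X)=\theta-\langle\Psi_b,\bar P\rangle$,
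$$
\xi_b:=\frac{Y_b-\theta}{R\sigma_0}=\frac{\langle\Psi_b,E\rangle}{R\sqrt\rho}+\varsigma_b,\qquad\|\varsigma_b\|_{L^Q}\le\kappa/R,
$$
and $\mathbb E\xi_b$ is negligible.

**Conclusion.** The summands in the first term are bounded by $C/\sqrt d$. W.o.p. their total variance is at most $C/R$, by Bernstein's inequality for the batch labels. As $d\ge Q^{10}$, the second case of (D.6) applies. Proposition 3.2(a) gives the first assertion.

For the second, put $\sigma=\tau_f/\sigma_0$. We have
$$
\mathbb E\sum_{j\ne l}(|w_{jl}-1|+|w_{jl}-1|^2)\Psi_{jl}^2\le C\pi_*\le C\kappa^2.
$$
Combine this with the bound on $\hat\Psi-\Psi$ and Bernstein's inequality for the batch labels. With probability tending to one, $R\,\mathbb E\xi_b^2=\sigma^2+O(\kappa)$ for all $b$. The same bounds give $\sum_b\xi_b=\langle\Psi,E\rangle/\sqrt\rho+O_{\mathbb P}(\kappa)$. Finally, $\mathbb E\xi_b^4\le C\kappa^2/R$ as before. Proposition 3.2(b) finishes the proof. ∎

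## F Proof of Theorem 4.3

Divide the vertices into four equal blocks, with $i$ in the first. Let $a$ and $b$ be the vectors with block values $(0,0,1,-1)$ and $(1,-1,0,0)$. Put
$$
P(\omega)=\rho\Big\{\frac12\mathbf 1\mathbf 1^{\mathsf T}+\frac{1+\omega}{10}aa^{\mathsf T}+\frac{1-\omega}{10}bb^{\mathsf T}\Big\}.
$$
Its nonzero eigenvalues are $d/2$ and $d(1\pm\omega)/20$. Assumptions 1–3 hold for $\omega\in[1/4,1/2]$ and for $\omega=-1/2$. On the interval $u_{i2}=0$, while at $-1/2$ we have $|u_{i2}|=\sqrt{2/n}$.

The function $g(\omega)=\mathbb P_\omega(0\in\mathcal I)-(1-\alpha)$ is a polynomial in $\omega$. It satisfies $|g|\le\delta$ on $[1/4,1/2]$. For complex $|\omega|\le1$,
$$
|g(\omega)|\le1+\prod_{j<l}\{|P_{jl}(\omega)|+|1-P_{jl}(\omega)|\}\le2e^{nd}.
$$
We may assume that $\delta\le1/8$. At $\omega=-1/2$, a set containing both $0$ and $u_{i2}$ has diameter greater than $n^{-1/2}$. Hence $\mathbb P_{-1/2}(0\in\mathcal I)\le\alpha+\delta+1/8$, and $|g(-1/2)|\ge1/4$.

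Apply the maximum principle to the subharmonic function $\log|g|$ on the unit disc slit along $[1/4,1/2]$; this is the two-constants theorem [12]. The harmonic measure of the slit, seen from $-1/2$, is an absolute constant $c>0$. We obtain
$$
1/4\le\delta^c(2e^{nd})^{1-c},
$$
which proves the theorem. ∎
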